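\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}

\title{A Barrier Proof of the Topological Half-Space Theorem in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A nonflat minimal hypersurface in $\bR^4$, such as the catenoid, can lie on one side of a hyperplane. Aryan and McWeeney proved that this is impossible if the hypersurface is complete, connected and embedded, with bounded curvature and trivial mod two second homology. We give a short proof of their theorem. One application of the minimum principle, with a finite sum of Newtonian potentials as a barrier, replaces their integral and capacity estimates, and the properness theorem of Aryan, McWeeney and Tinaglia is not used. For proper hypersurfaces the proof is elementary. In general it appeals once to the stable Bernstein theorem, on which the original proof also depends.
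\end{abstract}
\maketitle

\section{Introduction}
Hoffman and Meeks \cite{HM} showed that planes are the only connected proper minimal surfaces in a half-space of $\bR^3$. Xavier \cite{X} had reached the same conclusion for complete surfaces of bounded curvature. Both statements fail in $\bR^4$, where the catenoid has bounded height. The catenoid carries a homologically nontrivial two-sphere, and Aryan and McWeeney \cite[Theorem~1]{AM} discovered that rigidity returns when the second homology vanishes. The purpose of this note is to give a simpler proof of their result.

\begin{mainthm}[Aryan--McWeeney]\label{thm:main}
A complete, connected, embedded minimal hypersurface $\Sigma^3\subset\bR^4$ which has bounded curvature, satisfies $H_2(\Sigma;\bZ_2)=0$, and lies in a half-space is a hyperplane.
\end{mainthm}

Here $\Sigma$ has no boundary, bounded curvature means $\sup_\Sigma|A_\Sigma|<\infty$, and embedded means injectively immersed. Properness is not assumed, and $\Sigma$ always carries its intrinsic topology. The separate results of \cite{AM} on slabs are not considered here.

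The proof in \cite{AM} begins by quoting the theorem of Aryan, McWeeney and Tinaglia \cite{AMT} that $\Sigma$ is proper. An injectivity lemma of Meeks and Rosenberg \cite{MR} then shows that $\Sigma$ consists of graphs near the boundary of the half-space. On one such graph, a weighted tilt integral of the kind introduced by Colding and Minicozzi \cite{CM1} is shown to be finite by a cutoff argument, and infinite by a capacity estimate on spheres. The properness theorem is itself proved by the same two estimates, together with a structure result for minimal laminations \cite[Lemma~2.11]{AM2} that rests on the stable Bernstein theorem of Chodosh and Li \cite{CL}.

Our proof uses neither the properness theorem nor the injectivity lemma, and an explicit barrier takes the place of both estimates. The one deep input that remains is the stable Bernstein theorem. It serves only to prevent a sheet of $\Sigma$ from spiraling infinitely often in a bounded region, and it is not needed if $\Sigma$ is assumed proper.

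Several ideas come from earlier work. From \cite{AM} we take the gradient estimate for the height, the plan of studying one graphical component of a sublevel set, and the pairing of $H_2=0$ with the maximum principle. The barrier expresses the classical fact that a unit tube around a ray in $\bR^3$ is not thin at infinity; see \cite{IM} for Wiener's test in the lattice setting. A logarithmic bound for a sum with one pole on each of many consecutive spheres also occurs in \cite[Lemma~5.1]{AM}, where it is applied to the tilt integral in a slab. Correcting a horizontal harmonic function by a quadratic function of the height goes back to Collin, Kusner, Meeks and Rosenberg \cite{CKMR}, and the corresponding Laplacian estimate in higher dimensions appears in \cite[Section~12]{CM2}. Finally, Lemma~\ref{lem:flat} is the familiar argument that accumulating sheets have a stable limit, as in \cite{MR,MPR,AM2}. What we need from these sources is proved below.

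We make two remarks on the hypotheses. The homological assumption is applied only to embedded two-spheres, so it may be replaced by $\pi_2(\Sigma)=0$. The dimension enters the barrier through the divergence of $\sum 1/k$. The corresponding series for hypersurfaces of $\bR^5$ is $\sum 1/k^2$, which converges.

\subsection{Proof Sketch}
Throughout, we write
\[
h=x_4|_\Sigma,\qquad \pi(x_1,x_2,x_3,x_4)=(x_1,x_2,x_3).
\]
Since $\Sigma$ is minimal, $h$ is harmonic. If $\Sigma$ is not a hyperplane, we can move and dilate it so that $\inf h=0$, $\sup h>1$, and the slope is at most one wherever $h\le1$. By lifting paths, we show that each component of $\{h<1\}$ is a graph over a domain $D\neq\bR^3$, say with $0\notin D$. The homological assumption prevents $D$ from containing a sphere centered at $0$, so there are points $q_k\notin D$ with $|q_k|=k$. Consider
\[
v_N(y)=\Big(\sum_{k=1}^N\frac1k\Big)^{-1}\sum_{k=1}^N\frac1{|y-q_k|}.
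\]
For large $N$, the minimum principle gives $12h(1-h)\ge v_N\circ\pi$ on the part of the graph where $h\le1/2$. Since $v_N\to1$ pointwise, $h\ge1/12$ on every component, which contradicts $\inf h=0$.

\section{A Preliminary Topological Fact}
The following lemma contains our only use of the second homology.

\begin{lem}\label{lem:ball}
Let $\Sigma^3\subset\bR^4$ be a connected minimal hypersurface with $H_2(\Sigma;\bZ_2)=0$. Let $V$ be a component of $\{h<1\}$ which $\pi$ maps diffeomorphically onto an open set $D\subset\bR^3$. If $B\subset\bR^3$ is an open ball with $\partial B\subset D$, then $B\subset D$.
\end{lem}

\begin{proof}
Let $\Gamma\subset V$ be the sphere lying over $\partial B$, and triangulate $\Sigma$ with $\Gamma$ as a subcomplex. By hypothesis, $\Gamma$ is the mod two boundary of a finite family of tetrahedra. Two tetrahedra with a common face not in $\Gamma$ are either both in the family or both outside it. Hence the family covers an entire component $U$ of $\Sigma\setminus\Gamma$. Thus $\overline U$ is compact and $\emptyset\ne\partial U\subset\Gamma$.

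The maximum principle gives $h\le\max_\Gamma h<1$ on $\overline U$. As $\overline U$ is connected and meets $V$, it lies in $V$. Therefore $\pi(U)\subset D$ is a nonempty bounded open subset of $\bR^3\setminus\partial B$ whose boundary lies in $\partial B$. The only such set is $B$.
\end{proof}

\section{Preliminary Analytic Facts}
The aim of this section is to show that the low part of $\Sigma$ consists of graphs. No assumption on homology is needed for this. To treat nonproper hypersurfaces we use the following theorem.

\begin{thm}[{Chodosh--Li \cite[Theorem~1]{CL}}]\label{thm:CL}
Let $L^3\to\bR^4$ be a complete, connected, two-sided minimal immersion which is stable, meaning that $\int_L|A_L|^2\varphi^2\le\int_L|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(L)$. Then $A_L\equiv0$.
\end{thm}

We say that a sequence \emph{diverges in $\Sigma$} if no subsequence converges in $\Sigma$. For complete connected $\Sigma$, this means that its intrinsic distance from a fixed point tends to infinity. The next lemma is vacuous when $\Sigma$ is proper.

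\begin{lem}\label{lem:flat}
Let $\Sigma^3\subset\bR^4$ be a complete, connected, embedded minimal hypersurface with bounded curvature. If a sequence $z_j$ diverges in $\Sigma$ and is bounded in $\bR^4$, then $|A_\Sigma(z_j)|\to0$.
\end{lem}

\begin{proof}
The hypotheses pass to subsequences, so it suffices to prove the conclusion along a subsequence. We may thus assume that $d_\Sigma(z_i,z_j)\ge1$ for $i\ne j$.

Elliptic estimates bound all derivatives of $A_\Sigma$. By the Arzel\`a--Ascoli theorem for pointed immersions (see \cite{S}), a subsequence of $(\Sigma,z_j)$ converges smoothly to a complete connected minimal immersion $X\colon(L,o)\to\bR^4$. Replace $L$ by its universal cover, so that it has a unit normal $\nu$. In terms of normal graphs, the convergence says the following. On each connected open set $\Omega\Subset L$ containing $o$ there are, for large $j$, functions $f_j\to0$ in $C^\infty$ such that
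\[
X_j=X+f_j\nu\colon\Omega\to\Sigma
\]
is a local diffeomorphism and $d_\Sigma(X_j(o),z_j)\to0$.

For large $j$, consider the closed subset $\{f_j=f_{j+1}\}$ of $\Omega$. It is also open: since $\Sigma$ is embedded, near a point of this set the two normal graphs parametrize neighborhoods of the same point of $\Sigma$, and so they agree. It omits $o$, because $d_\Sigma(z_j,z_{j+1})\ge1$. Hence it is empty, and
\[
w_j=\frac{f_{j+1}-f_j}{f_{j+1}(o)-f_j(o)}
\]
is positive on $\Omega$, with $w_j(o)=1$. Both graphs are minimal, so $w_j$ solves a linear elliptic equation whose coefficients converge smoothly to those of $\Delta_L+|A_L|^2$. The Harnack inequality, Schauder estimates and a diagonal argument give a function $w>0$ on $L$ with $\Delta_Lw+|A_L|^2w=0$. For $\varphi\in C_c^\infty(L)$, integration by parts yields
\[
\int_L\big(|\nabla\varphi|^2-|A_L|^2\varphi^2\big)=\int_Lw^2|\nabla(\varphi/w)|^2\ge0.
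\]
By Theorem~\ref{thm:CL}, $|A_\Sigma(z_j)|\to|A_L(o)|=0$.
\end{proof}

For the rest of the section, let $\Sigma$ be as in Lemma~\ref{lem:flat}, and suppose that it lies in a half-space and is not a hyperplane. By completeness it is not contained in a hyperplane, so a rigid motion gives $0=\inf h<\sup h$. Choose $\Lambda>0$ with $|A_\Sigma|\le\Lambda$. Unit-speed geodesics of $\Sigma$ exist for all time and have acceleration at most $\Lambda$ in $\bR^4$. Following one from $p$ in the direction of steepest descent of $h$, we find
\[
0\le h(p)-s|\nabla_\Sigma h(p)|+\tfrac12\Lambda s^2\qquad\text{for all }s\ge0.
\]
The choice $s=|\nabla_\Sigma h(p)|/\Lambda$ gives $|\nabla_\Sigma h|^2\le2\Lambda h$. Fix $0<\tau<\min\{\sup h,1/(4\Lambda)\}$ and dilate $\Sigma$ by $1/\tau$. We then have
\begin{equation}\label{eq:normal}
\inf_\Sigma h=0,\qquad\sup_\Sigma h>1,\qquad|\nabla_\Sigma h|^2\le\tfrac12\quad\text{on }\{h\le1\}.
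\end{equation}
Since $|\xi|^2=|\pi(\xi)|^2+dh(\xi)^2$, each tangent vector $\xi$ at a point of $\{h\le1\}$ satisfies
\begin{equation}\label{eq:slope}
|\xi|\le\sqrt2\,|\pi(\xi)|,\qquad|dh(\xi)|\le|\pi(\xi)|.
\end{equation}

In particular, $\pi|_\Sigma$ is a local diffeomorphism at these points. A smooth path $\sigma\colon[0,1]\to\bR^3$ can therefore be lifted to $\Sigma$ for a short time, starting from any point of $\{h<1\}$ over $\sigma(0)$. We stop a lift if it reaches height $1$. Lifts have two properties.
\begin{enumerate}
\item[(a)] \emph{A lift continues to the end of $\sigma$ unless it reaches height $1$.} Indeed, its speed is at most $\sqrt2\,|\sigma'|$, and $\Sigma$ is complete.
\item[(b)] \emph{A lift that starts strictly below another lift of $\sigma$ stays strictly below it.} Otherwise, at some time they would be at the same point of $\bR^4$, hence of $\Sigma$, and they would coincide by uniqueness of lifts.
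\end{enumerate}

\begin{lem}\label{lem:graph}
Each component $V$ of $\{h<1\}$ is the graph of a smooth function $u\colon D\to[0,1)$ on an open set $D\subsetneq\bR^3$, and
\begin{equation}\label{eq:distance}
|y-q|\ge1-u(y)\qquad\text{for all }y\in D,\ q\in\bR^3\setminus D.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $p_0,p_1\in V$ have the same projection and $h(p_1)<h(p_0)$. A smooth path in $V$ from $p_0$ to $p_1$ projects to a loop $\sigma$. By (a) and (b), the lift of $\sigma$ from $p_1$ runs strictly below this path and ends at a point $p_2$ strictly below $p_1$. Repeating, we obtain distinct points $p_0,p_1,p_2,\dots$ on a vertical line, with heights in $[0,h(p_0)]$ and
\[
d_\Sigma(p_j,p_{j+1})\le R:=\sqrt2\,\operatorname{length}(\sigma).
\]
This sequence is bounded in $\bR^4$. It diverges in $\Sigma$, because $\pi$ is locally injective on $\{h<1\}$. If $\Sigma$ is proper, this is already a contradiction.

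In general, join $p_j$ to $p_{j+1}$ by a unit-speed geodesic $c\colon[0,s]\to\Sigma$ with $0<s\le R$, and let $z_j$ be a point of $c$ where $|A_\Sigma|$ is largest. The curve $\pi\circ c$ has initial speed at least $1/\sqrt2$ and acceleration at most $|A_\Sigma(z_j)|$, so
\[
0=|\pi(c(s))-\pi(c(0))|\ge\frac{s}{\sqrt2}-\frac{s^2}{2}|A_\Sigma(z_j)|.
\]
Thus $|A_\Sigma(z_j)|\ge\sqrt2/R$ for all $j$. Since $d_\Sigma(z_j,p_j)\le R$, the sequence $z_j$ is also bounded in $\bR^4$ and divergent in $\Sigma$. This contradicts Lemma~\ref{lem:flat}.

Hence $\pi|_V$ is an injective local diffeomorphism, and $V$ is the graph of a smooth function $u$ on the open set $D=\pi(V)$. If $D=\bR^3$, then $V$ is closed in $\bR^4$, so it is open and closed in $\Sigma$. This forces $V=\Sigma$, contrary to $\sup h>1$.

Finally, given $y\in D$ and $q\notin D$, lift the segment from $y$ to $q$, starting at $(y,u(y))$. The lift cannot end in $V$ over $q$, so by (a) it reaches height $1$. By \eqref{eq:slope} it gains at most $|y-q|$ in height, which proves \eqref{eq:distance}.
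\end{proof}

\section{Proof of the Half-Space Theorem}
It remains to show that a graph as in Lemma~\ref{lem:graph} stays a definite distance above $\{x_4=0\}$ if its domain misses a point on every sphere of integer radius about the origin.

\begin{lem}\label{lem:barrier}
Let $D\subset\bR^3$ be open, and let $u\colon D\to[0,1)$ be a smooth function which satisfies \eqref{eq:distance} and whose graph $V$ is minimal. Suppose that for each integer $k\ge1$ there is a point $q_k\in\bR^3\setminus D$ with $|q_k|=k$. Then $u\ge1/12$.
\end{lem}

\begin{proof}
It suffices to prove the bound on $K=\{y\in D:u(y)\le1/2\}$. By \eqref{eq:distance}, $K$ has distance at least $1/2$ from $\bR^3\setminus D$. In particular $K$ is closed in $\bR^3$, and
\[
|y-q_k|\ge\max\big\{\tfrac12,\big||y|-k\big|\big\}\qquad\text{for }y\in K.
\]
For each integer $m\ge0$, at most two integers $k$ satisfy $m\le\big||y|-k\big|<m+1$. Writing $\ell_N=\sum_{k=1}^N1/k$, we conclude that for $y\in K$,
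\begin{equation}\label{eq:sums}
\sum_{k=1}^N\frac1{|y-q_k|}\le4+2\ell_N,\qquad
\sum_{k=1}^N\frac1{|y-q_k|^3}\le16+2\sum_{m=1}^\infty\frac1{m^3}\le20.
\end{equation}
Take $N$ so large that $\ell_N\ge4$, and define on $D$
\[
v_N(y)=\frac1{\ell_N}\sum_{k=1}^N\frac1{|y-q_k|},\qquad f=12u(1-u)-v_N.
\]
The function $v_N$ is harmonic for the Euclidean metric. The Hessian of $|y-q|^{-1}$ has operator norm $2|y-q|^{-3}$, so \eqref{eq:sums} gives
\begin{equation}\label{eq:v}
v_N\le3,\qquad\|\nabla^2v_N\|\le10\qquad\text{on }K.
\end{equation}

Use $\pi$ to regard functions on $D$ as functions on $V$, so that $u$ becomes the harmonic function $h$. Let $\nu$ be a unit normal of $V$. By minimality, $\Delta_V\phi=\Delta_{\bR^4}\phi-\nabla^2\phi(\nu,\nu)$ for any smooth ambient function $\phi$. Taking $\phi=v_N\circ\pi$, we get
\[
\Delta_Vv_N=-\nabla^2v_N\big(\pi(\nu),\pi(\nu)\big),\qquad\text{where}\quad
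|\pi(\nu)|^2=1-\langle\nu,e_4\rangle^2=|\nabla_Vh|^2.
\]
Therefore, over $K$,
\[
\Delta_Vf\le-24|\nabla_Vh|^2+10|\nabla_Vh|^2\le0.
\]

For $r>N$, apply the minimum principle to $f$ on the compact set $K\cap\{|y|\le r\}$. At a boundary point of this set, either $u=1/2$, and then $f=3-v_N\ge0$ by \eqref{eq:v}, or $|y|=r$, and then $f\ge-v_N\ge-N/(r-N)$. Hence $f\ge-N/(r-N)$ on the whole set. Letting $r\to\infty$ gives $f\ge0$ on $K$, and so
\[
12u\ge v_N\qquad\text{on }K.
\]

Now fix $y\in K$. The number $v_N(y)$ is the average of $k/|y-q_k|$ over $1\le k\le N$ with weights $1/k$. Since $k/|y-q_k|\to1$ as $k\to\infty$ and the sum of the weights diverges, $v_N(y)\to1$ as $N\to\infty$. Thus $12u(y)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Sigma$ is not a hyperplane, and normalize it as in \eqref{eq:normal}. As $\inf h=0$, some component $V$ of $\{h<1\}$ contains a point of height less than $1/12$. By Lemma~\ref{lem:graph}, $V$ is the graph of a function $u$ which satisfies \eqref{eq:distance} on an open set $D\ne\bR^3$. After a horizontal translation, $0\notin D$. By Lemma~\ref{lem:ball}, no sphere centered at $0$ is contained in $D$. Lemma~\ref{lem:barrier} therefore gives $u\ge1/12$, contradicting the choice of $V$.
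\end{proof}

\end{document}
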